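\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Nonconvergence in Nesterov's equation with a polynomial potential using blowup and normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $\ddot u+\frac{\alpha}{t}\dot u+\nabla f(u)=0$, the continuous model of Nesterov's accelerated gradient method. For constant damping and analytic $f$, every bounded solution converges. For the damping $\alpha/t$ this is known to fail when $\alpha\le 1$. We construct a single polynomial for which it fails for every $\alpha\le 2$. All critical points of this polynomial are global minimizers, and the Polyak--\L ojasiewicz inequality holds in a region that contains our solutions. The bound is sharp for the example: if $\alpha>2$, then every solution that stays in this region converges. A blowup and a normal form show that the fast oscillations across a valley of minimizers create a potential for the slow motion along it. This potential changes where two frequencies cross, and we steer infinitely many such changes by the choice of the initial condition.

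\medskip
\noindent\textbf{keywords.} Vanishing damping, \L ojasiewicz inequality, blowup, averaging, eigenvalue crossing.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the equation
\begin{align}\label{main}
\ddot u+\frac{\alpha}{t}\dot u+\nabla f(u)=0,
\end{align}
with $u(t)\in\R^n$, $\alpha>0$ and $f$ real analytic. It arises as the continuous limit of Nesterov's accelerated gradient method \cite{SBC}. The energy $E=\frac12|\dot u|^2+f(u)$ satisfies $\dot E=-\frac{\alpha}{t}|\dot u|^2$, and the basic question is whether this loss of energy forces a bounded solution to have a limit.

For the gradient flow of an analytic function the answer is yes, by the theorem of \L ojasiewicz \cite{Loj}. Haraux and Jendoubi \cite{HJ98} extended this to second order equations with constant damping, see also \cite{BBJ}. Later they allowed the damping to decay like a small power of $t$, for potentials that satisfy a uniform \L ojasiewicz inequality and whose critical points are all global minimizers \cite{HJ13}. The damping $\alpha_1+\alpha/t$ with $\alpha_1>0$ is treated in \cite{BCL}. For \eqref{main} itself with nonconvex $f$, convergence is recorded as an open question in \cite{ALP,Las}.

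One obstruction is elementary. If $\alpha\le1$, then a solution can circle forever along the minimizers of $(|u|^2-1)^2$, since its angular momentum is proportional to the nonintegrable function $t^{-\alpha}$. The corresponding necessary condition for general damping is due to Cabot, Engler and Gadat \cite{CEG}. To our knowledge, no bounded nonconvergent solution with an analytic potential and $\alpha>1$ has been found.

We show that the condition $\alpha>1$ is not sufficient. There is one polynomial for which \eqref{main} has a bounded solution without a limit for every $\alpha\le 2$, including the endpoint, see Theorem~\ref{thm3}. The potential is quadratic and nondegenerate across a flat valley of minimizers, so it has the best possible \L ojasiewicz exponent there. For such potentials the value $2$ cannot be increased. We make no claim about general analytic potentials when $\alpha>2$.

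The convex case has a separate history. If $f$ is convex and has a minimizer, then solutions converge for $\alpha>3$ \cite{ACPR,May} and for $\alpha=3$ \cite{JR}, although their length may be infinite \cite{Ryu}. The recent preprint \cite{Sharp} shows that convergence can fail for differentiable convex functions when $\alpha<3$. For $\alpha>1$ such examples cannot be analytic. Indeed, the minimizers of a convex analytic function form an affine subspace, and the function is invariant under translations along it. The equation then splits into a free motion with velocity proportional to $t^{-\alpha}$ and a problem with a unique minimizer, which is covered by \cite{CEG}.

Our approach comes from Kristiansen's study of the Kepler problem with linear drag \cite{Kri}. There, a weighted blowup turns the dissipative limit into a Hamiltonian system with a slowly vanishing perturbation. An averaging normal form then shows that the action of the limiting oscillation is an asymptotic first integral. We apply these two steps at a valley of minimizers. The new feature is that there are several frequencies, which depend on the position along the valley. Where two of them cross, the normal form breaks down and the oscillations exchange action. This exchange keeps our solutions moving.

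The local effects that we use are known from other settings, although we prove all the estimates that we need. The potential created by transverse oscillations goes back to \cite{RU}. Takens \cite{Tak} found that a crossing of codimension two produces a continuum of possible limit motions, see also \cite{Bor}. The size of the exchange at a crossing of finite order is familiar from the adiabatic theorem \cite{BF,Hag}, and its dependence on a fast phase is the scattering on resonance described in \cite{AKN}. Our nested intervals are in the spirit of Sitnikov's construction of oscillatory motions \cite{Sit}.

\subsection{Outline}
Section~\ref{sec2} introduces the blowup and the action-angle coordinates and states the results. In Section~\ref{sec3} we prove Theorem~\ref{thm1}, which gives an explicit polynomial on $\R^3$ for each $\alpha<2$. That mechanism is too weak at $\alpha=2$. In Section~\ref{sec4} we therefore use a second one to prove Theorem~\ref{thm2}, which covers all $\alpha\le2$ close to $2$. Section~\ref{sec5} contains a short discussion.

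\section{Existence of nonconvergent solutions}\label{sec2}
We write $u=(y,z)$ and consider potentials of the form
\begin{align}\label{form}
f(y,z)=\tfrac12\langle A(y)z,z\rangle,
\end{align}
where $A$ is a symmetric, positive semidefinite matrix with polynomial entries. Since $\langle z,\nabla_zf\rangle=2f$, every critical point is a global minimizer. Wherever $A\ge\frac14I$ we also have the Polyak--\L ojasiewicz inequality $|\nabla f|^2\ge\frac12f$. Solutions exist for all future times, because $E$ bounds $|\dot u|$.

We blow up the set of equilibria $z=0$, $\dot u=0$ by setting
\begin{align*}
z=\eps\zeta,\qquad \dot y=\eps v,\qquad \eps:=t^{-\alpha/2}.
\end{align*}
With $\beta:=\frac14\alpha(2-\alpha)$ and $F:=\frac12\nabla_y\langle A(y)\zeta,\zeta\rangle$, equation \eqref{main} becomes
\begin{align}\label{blow}
\dot y=\eps v,\qquad \dot v=-\frac{\alpha}{2t}v-\eps F,\qquad \ddot\zeta=-A(y)\zeta-\frac{\beta}{t^2}\zeta.
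\end{align}
The first two equations can also be written as
\begin{align}\label{mom}
\frac{d}{dt}\left(t^\alpha\dot y\right)=-F.
\end{align}
In the limit $t\to\infty$, the variables $y$ and $v$ are frozen and $\zeta$ is a harmonic oscillator.

\begin{lemma}\label{lemH}
The function $H:=\frac12|v|^2+\frac12|\dot\zeta|^2+\frac12\langle A(y)\zeta,\zeta\rangle$ satisfies
\begin{align}\label{Hdot}
\dot H=-\frac{\alpha}{2t}|v|^2-\frac{\beta}{t^2}\langle\zeta,\dot\zeta\rangle.
\end{align}
If $t_1\ge1$ and $A(y)\ge\frac14I$ on $[t_1,t]$, then $H(t)\le e^{2|\beta|}H(t_1)$.
\end{lemma}
\begin{proof}
The identity follows from \eqref{blow}. If $A\ge\frac14I$, then $|\langle\zeta,\dot\zeta\rangle|\le2H$, and so $\dot H\le2|\beta|t^{-2}H$.
\end{proof}

Our matrices consist of $2\times2$ blocks. Consider one block and the corresponding two components of $\zeta$. Suppose that, along the solution, the block has eigenvalues $\omega_1^2,\omega_2^2$ with $\omega_j\ge\frac12$ and eigenvectors $e_1=(\cos\gamma,\sin\gamma)$, $e_2=(-\sin\gamma,\cos\gamma)$, where $\omega_j$ and $\gamma$ are locally smooth functions of $y$. We define amplitudes and actions by
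\begin{align*}
a_j:=\frac{\omega_j\langle\zeta,e_j\rangle+i\langle\dot\zeta,e_j\rangle}{\sqrt{2\omega_j}},\qquad b_j:=a_je^{i\phi_j},\qquad I_j:=|b_j|^2,
\end{align*}
where $\dot\phi_j=\omega_j$. We also put $b=(b_1,b_2)$, $\psi:=\phi_1-\phi_2$ and $k_\pm:=(\omega_1\pm\omega_2)/(2\sqrt{\omega_1\omega_2})$.

\begin{lemma}
The block contributes $\omega_1I_1+\omega_2I_2$ to $H$, and it contributes
\begin{align}\label{force}
\sum_{j=1}^2\left(I_j+\Re a_j^2\right)\nabla\omega_j+\frac{\omega_1^2-\omega_2^2}{\sqrt{\omega_1\omega_2}}\Re\left(a_1a_2+a_1\bar a_2\right)\nabla\gamma
\end{align}
to $F$. Moreover,
\begin{equation}\label{beq}
\begin{aligned}
\dot b_1&=\phantom{-}\dot\gamma k_+e^{i\psi}b_2+\dot\gamma k_-e^{i(\phi_1+\phi_2)}\bar b_2+\frac{\dot\omega_1}{2\omega_1}e^{2i\phi_1}\bar b_1+O(t^{-2}|b_1|),\\
\dot b_2&=-\dot\gamma k_+e^{-i\psi}b_1+\dot\gamma k_-e^{i(\phi_1+\phi_2)}\bar b_1+\frac{\dot\omega_2}{2\omega_2}e^{2i\phi_2}\bar b_2+O(t^{-2}|b_2|).
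\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
Insert $\langle\zeta,e_j\rangle=\sqrt{2/\omega_j}\,\Re a_j$ and $\langle\dot\zeta,e_j\rangle=\sqrt{2\omega_j}\operatorname{Im}a_j$ into $H$, $F$ and \eqref{blow}, and use $de_1=e_2\,d\gamma$, $de_2=-e_1\,d\gamma$.
\end{proof}

Apart from the remainders, each term in \eqref{beq} has the form $\dot\chi Se^{i\chi}$, where $\chi$ is one of the angles $2\phi_j$, $\phi_1+\phi_2$, $\pm\psi$. The near-identity transformation $b_j\mapsto b_j+iSe^{i\chi}$ replaces such a term by $i\dot Se^{i\chi}$. We use this normal form step through the resulting estimate
\begin{align}\label{nf}
\left|\int_{t_1}^{t_2}\dot\chi Se^{i\chi}\,dt\right|\le2\sup_{[t_1,t_2]}|S|+\int_{t_1}^{t_2}|\dot S|\,dt.
\end{align}
For $\chi=\pm\psi$, the function $S$ has the denominator $\omega_1-\omega_2$.

\begin{remark}
Away from $\omega_1=\omega_2$ the actions are therefore almost constant, and by \eqref{force} the variable $y$ moves on average in the potential $I_1\omega_1(y)+I_2\omega_2(y)$. Both of our constructions alter this potential at the crossings.
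\end{remark}

\subsection{Main results}
The first result is explicit. It concerns solutions that start from rest at $t=0$.

\begin{theorem}\label{thm1}
Let $m\ge2$ be even, put $p=\frac12(3y-y^3)$, and define
\begin{align*}
f_m(y,z_1,z_2):=\tfrac12(1+p^2)(z_1^2+z_2^2)+\tfrac12p^m(z_1+pz_2)^2.
\end{align*}
Suppose that $0<\alpha<\frac{2(m+1)}{m+2}$. Then there is a $\lambda\in(-1,0)$ such that the solution of \eqref{main} with $f=f_m$, $u(0)=(\lambda,1,0)$ and $\dot u(0)=0$ satisfies $|y(t)|<1$ for all $t$, and
\begin{align*}
\lim_{t\to\infty}z(t)=0,\qquad\liminf_{t\to\infty}y(t)=-1,\qquad\limsup_{t\to\infty}y(t)=1.
\end{align*}
\end{theorem}

The degree of $f_m$ grows without bound as $\alpha\to2$. The second result closes this gap. Let $\mathbb D:=\{y\in\R^2:|y|\le2\}$.

\begin{theorem}\label{thm2}
There are an $\alpha_0<2$ and a polynomial $f^\sharp$ on $\R^2\times\R^4$ of the form \eqref{form}, with $A\ge\frac14I$ on $\mathbb D$, such that the following holds. For each $\alpha\in[\alpha_0,2]$, equation \eqref{main} with $f=f^\sharp$ has a solution on an interval $[t_0,\infty)$ for which $z(t)\to0$, $\frac12\le|y(t)|\le\frac32$, and $y(t)$ winds infinitely many times around the origin.
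\end{theorem}

Together they give a single polynomial with a sharp threshold.

\begin{theorem}\label{thm3}
There is a polynomial $f$ on $\R^2\times\R^6$ of the form \eqref{form}, with $A\ge\frac14I$ on $\mathbb D$, that has the following properties.
\begin{enumerate}
\item For every $\alpha\in(0,2]$, equation \eqref{main} has a bounded solution with $y(t)\in\mathbb D$ that has no limit as $t\to\infty$.
\item For every $\alpha>2$, every solution with $y(t)\in\mathbb D$ for all large $t$ converges.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose an even $m$ with $\frac{2(m+1)}{m+2}>\alpha_0$, and let $f=f_m(y_1,z')+f^\sharp(y,z'')$ with $z'\in\R^2$ and $z''\in\R^4$. The solutions of Theorem~\ref{thm1} are solutions for $f$ with $z''=0$ and $y_2=0$. Those of Theorem~\ref{thm2} are solutions for $f$ with $z'=0$. This proves (1). In (2), Lemma~\ref{lemH} gives $|z|+|\dot y|=O(t^{-\alpha/2})$, and $t^{-\alpha/2}$ is integrable at infinity.
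\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{sec3}
The averaged potential of $f_m$ has two maxima of equal height at $y=\pm1$, and the frequencies cross at $y=0$. We find a solution that travels back and forth between the maxima and waits longer and longer near each of them. Friction costs some energy on every trip. The crossing makes up for this by lowering the maxima, provided that the phase $\psi$ is right.

Here $A$ is a single block, with
\begin{align*}
\gamma=\arctan p,\qquad\omega_2=\sqrt{1+p^2},\qquad\omega_1=\omega_2\sqrt{1+p^m}.
\end{align*}
On $[-1,1]$ the functions $\omega_1$, $\omega_2$ and $\omega_1-\omega_2$ are even and increase with $|y|$. We have $\omega_1(\pm1)=2$, $\omega_2(\pm1)=\sqrt2$, $\omega_j'(\pm1)=0$, $\gamma'(0)=\frac32$ and
\begin{align*}
\omega_1-\omega_2=c_my^m(1+O(y^2)),\qquad c_m>0.
\end{align*}
With $\ell=\zeta_1+p\zeta_2$ and $|p|\le1$, completing the square gives
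\begin{align*}
p\langle\partial_pA\,\zeta,\zeta\rangle=2p^2|\zeta|^2+p^m(m\ell^2+2p\ell\zeta_2)\ge p^2|\zeta|^2.
\end{align*}
It follows that
\begin{align}\label{sign}
yF\ge\tfrac34y^2(1-y^2)|\zeta|^2\qquad\text{for }|y|\le1.
\end{align}
Also, $F=0$ for $y\in\{0,\pm1\}$. By uniqueness, a nonconstant $y(t)$ therefore passes these three values with $\dot y\ne0$.

We consider the solutions with $u(0)=(\lambda,1,0)$ and $\dot u(0)=0$, where $\lambda\in[-1,0]$. They solve $\dot u(t)=-t^{-\alpha}\int_0^ts^\alpha\nabla f(u(s))\,ds$ and depend continuously on $\lambda$. We normalize the phases by $\phi_j(1)=0$. In this section, $C$ denotes positive constants that depend only on $m$ and $\alpha$. Lemma~\ref{lemH} gives $H\le C$ for $t\ge1$. Put
\begin{align*}
\nu(t):=t^{\alpha/2-1},\qquad\delta(t):=\eps(t)^{1/(m+1)}.
\end{align*}
The assumption on $\alpha$ says exactly that $\nu=o(\delta)$ as $t\to\infty$. It also gives $\nu\le\delta$ for $t\ge1$.

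\subsection{A normal form}
We call $[t_1,t_2]\subset[1,\infty)$ an \emph{arc} if $y([t_1,t_2])$ is contained in $[0,1]$ or in $[-1,0]$. By \eqref{mom} and \eqref{sign}, the function $t^\alpha\dot y$ is monotone on an arc, and $|y|$ first increases and then decreases. Either phase may be absent.

\begin{lemma}\label{lemarc}
On every arc,
\begin{align*}
|H(t_2)-H(t_1)|\le C\nu(t_1),\qquad|b(t_2)-b(t_1)|\le C\delta(t_1).
\end{align*}
If $|y|\ge\rho>0$ on the arc, then $|b(t_2)-b(t_1)|\le C\eps(t_1)\rho^{-m}$.
\end{lemma}
\begin{proof}
We have $\int|\dot y|\,dt\le2$, and hence $\int t^{-1}|v|\,dt=\int\nu|\dot y|\,dt\le2\nu(t_1)$. The estimate of $H$ follows from \eqref{Hdot}. Since $F$ has one sign, integration of the $v$-equation in \eqref{blow} bounds $\int\eps|F|\,dt$. Thus $v$ has total variation at most $C$. The same is true of $b$, because \eqref{beq} gives
\begin{align}\label{triv}
|\dot b|\le C|\dot y|+Ct^{-2}.
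\end{align}

Suppose that $|y|\ge\rho$, and apply \eqref{nf} to each oscillating term of \eqref{beq}. In every case $S$ is a product of $\eps$, $v$, a component of $b$ or $\bar b$, a smooth function of $y$, and $1/\dot\chi$. The last factor is monotone in $|y|$, so its supremum and its variation are at most $C\rho^{-m}$. The remainders in \eqref{beq} contribute at most $C/t_1\le C\eps(t_1)$. This proves the last claim.

For a general arc, take $\rho=\delta(t_1)$. The set where $|y|\ge\rho$ is an interval, on which $b$ changes by at most $C\eps(t_1)\rho^{-m}=C\rho$. On the rest of the arc, it changes by at most $C\rho$ in view of \eqref{triv}.
\end{proof}

\subsection{Passage through the crossing}
For $\lambda=-1$ we have $y\equiv-1$. The two modes are then uncoupled and nonzero, and $\dot b_j=O(t^{-2}|b_j|)$. Hence $b_j$ has a limit $b_j^*\ne0$, and $H$ tends to $H^*:=2|b_1^*|^2+\sqrt2|b_2^*|^2$. We call a solution \emph{admissible} at time $t$ if
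\begin{align*}
|H-H^*|+|b-b^*|\le\sigma.
\end{align*}
Since $\frac12v^2=H-\omega_1I_1-\omega_2I_2$, we can fix $\sigma>0$ so small that admissibility implies
\begin{align}\label{adm}
|b_j-b_j^*|\le\tfrac15|b_j^*|,\qquad\text{and}\qquad|v|\ge1/C\quad\text{whenever }|y|\le\tfrac34.
\end{align}
The energy in excess of the two maxima is
\begin{align*}
\mathcal E:=H-2I_1-\sqrt2I_2=\tfrac12v^2-W,\qquad W:=\sum_{j=1}^2(\omega_j(1)-\omega_j(y))I_j.
\end{align*}
Notice that $0\le W\le C(1-|y|)^2$ for $|y|\le1$.

\begin{lemma}\label{lempark}
Let $T\ge100$. Suppose that the solution is admissible and that $\frac12\le|y|\le1$ on $[T,\frac32T]$. Then there is a time $t_*$ in this interval with
\begin{align*}
|v(t_*)|\le C\nu(T),\qquad1-|y(t_*)|\le C\nu(T)^2.
\end{align*}
In particular, $|\mathcal E(t_*)|\le C\nu(T)^2$.
\end{lemma}
\begin{proof}
Let $X=1-|y|$. By \eqref{mom} and \eqref{sign}, $\frac{d}{dt}(t^\alpha\dot X)\ge X|\zeta|^2/C$. Moreover, $|\zeta|^2\ge(\Re b_2e^{-i\phi_2})^2$ and $1\le\dot\phi_2\le\sqrt2$. By \eqref{adm}, the integral of $|\zeta|^2$ over any subinterval of length $2\pi$ is therefore at least $1/C$.

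The function $X$ is monotone on one of the two halves of $[T,\frac32T]$. Let $t_*$ be the endpoint of that half at which $X$ is smallest. On that half,
\begin{align*}
|t^\alpha\dot X(t)|\ge|t_*^\alpha\dot X(t_*)|+X(t_*)\max\{|t-t_*|-2\pi,0\}/C.
\end{align*}
Since $\int|\dot X|\,dt\le1$, we obtain $T|\dot X(t_*)|+T^{2-\alpha}X(t_*)\le C$.
\end{proof}

\begin{lemma}\label{lemkick}
Let $\tau$ be a sufficiently large zero of $y$. Suppose that $[\tau/2,\tau]$ is an arc and that $|y|\ge\frac12$ on $[\tau/2,3\tau/4]$. Suppose also that the solution is admissible on $[\tau/2,\tau]$ and on every arc that starts at $\tau$. Put
\begin{align*}
\Theta:=\operatorname{sign}\dot y(\tau)\cdot\frac{\Re\big(\bar b_1^*b_2^*e^{i\psi(\tau)}\big)}{|b_1^*b_2^*|}.
\end{align*}
If $\Theta=-1$, then $|y|$ reaches $1$ before $y$ vanishes again. If $\Theta=1$, then $y$ vanishes again before $|y|$ reaches $1$.
\end{lemma}
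\begin{proof}
We take $\dot y(\tau)>0$. In the other case, the only change is the orientation of the integral in \eqref{kick}. Write $\delta=\delta(\tau)$, and let $t_*\in[\tau/2,3\tau/4]$ be given by Lemma~\ref{lempark}, so that $\mathcal E(t_*)=o(\delta)$ as $\tau\to\infty$.

Fix $L\ge1$, and let $t_\pm$ be the times next to $\tau$ at which $y=\pm L\delta$. By \eqref{adm}, $t_+-t_-=o(\tau)$. On $[t_-,t_+]$ we therefore have $\eps=\eps(\tau)(1+o(1))$. By \eqref{blow} and \eqref{triv}, we also have $v=v(\tau)+o(1)$ and $b=b(\tau)+o(1)$. With $y=\delta Y$ and $\delta^{m+1}=\eps(\tau)$, it follows that
\begin{align*}
\psi-\psi(\tau)=\int_0^y\frac{\omega_1-\omega_2}{\eps v}\,dy=\Lambda Y^{m+1}+o(1),\qquad\Lambda:=\frac{c_m}{(m+1)v(\tau)}\in[1/C,C].
\end{align*}
Since $k_+(0)=1$ and $k_-(0)=\omega_j'(0)=0$, the first equation of \eqref{beq} gives
\begin{align}\label{kick}
b_1(t_+)-b_1(t_-)=\tfrac32\delta\,b_2(\tau)e^{i\psi(\tau)}\int_{-L}^Le^{i\Lambda Y^{m+1}}dY+o(\delta).
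\end{align}
As $m$ is even, the integral is real. It equals $K+O(L^{-m})$, where
\begin{align*}
K:=2\Lambda^{-\frac1{m+1}}\,\Gamma\Big(\frac{m+2}{m+1}\Big)\cos\frac{\pi}{2(m+1)}\ge1/C.
\end{align*}
The change of $b_2$ is given by \eqref{kick} with $b_2(\tau)e^{i\psi(\tau)}$ replaced by $-b_1(\tau)e^{-i\psi(\tau)}$.

Now let $t$ be any time such that $[\tau,t]$ is an arc and $y(t)\ge\frac12$. By Lemma~\ref{lemarc}, $b$ changes by at most $C\delta L^{-m}$ on $[t_*,t_-]$ and on $[t_+,t]$, and $H(t)-H(t_*)=O(\nu(\tau))=o(\delta)$. Thus, up to errors $O(\delta L^{-m})+o(\delta)$, the action $I_1$ increases by $3K\delta\Re(\bar b_1b_2e^{i\psi})(\tau)$ and $I_2$ decreases by the same amount. Consequently,
\begin{align*}
\mathcal E(t)=-3(2-\sqrt2)K\delta\,\Re\big(\bar b_1b_2e^{i\psi}\big)(\tau)+O(\delta L^{-m})+o(\delta),
\end{align*}
uniformly in $t$. By \eqref{adm}, $|\bar b_1b_2-\bar b_1^*b_2^*|\le\frac12|b_1^*b_2^*|$. We choose $L$ large and then $\tau$ large. This gives $\mathcal E(t)\ge\delta/C$ if $\Theta=-1$, and $\mathcal E(t)\le-\delta/C$ if $\Theta=1$.

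By \eqref{adm} and $\int^\infty\eps\,dt=\infty$, the solution reaches $y=\frac34$. If $\Theta=-1$, then from there on $v^2\ge2\delta/C$ as long as $y\le1$, so $y$ reaches $1$. If $\Theta=1$, then $W\ge\delta/C$ keeps $1-y$ bounded away from zero. By Lemma~\ref{lempark}, $y$ cannot remain in $[\frac12,1]$ forever. It therefore returns to $\frac12$, and then to $0$ by \eqref{adm}.
\end{proof}

\subsection{The choice of the initial condition}
By Lemma~\ref{lemarc}, the quantity $|H-H^*|+|b-b^*|$ changes by at most $C_0\delta(t_1)$ on an arc that starts at $t_1$. Choose $100\le T_0<T_1<\dots$ such that $C_0\sum_k\delta(T_k)\le\sigma/2$, and such that this quantity is less than $\sigma/2$ at time $T_0$ for $\lambda=-1$. We only consider $\lambda$ so close to $-1$ that the latter inequality persists and $y\le-\frac34$ on $[0,T_0]$.

Let $\tau_1<\tau_2<\dots$ denote the zeros of $y$. We construct open intervals $J_k$, $k\ge1$, each with a distinguished endpoint $\lambda_k$, such that $\overline{J_{k+1}}\subset J_k$ and the following hold for $\lambda\in J_k$:
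\begin{enumerate}
\item[(a)] $\tau_k$ exists, $|y|<1$ on $[0,\tau_k]$, and $\tau_j\ge T_j$ for $j\le k$;
\item[(b)] $[\tau_k/2,\tau_k]$ is an arc, and $|y|\ge\frac12$ on $[\tau_k/2,3\tau_k/4]$;
\item[(c)] $\tau_k\to\infty$ as $\lambda\to\lambda_k$.
\end{enumerate}
By (a), the solution is admissible on $[T_0,\tau_k]$ and on every arc that starts at $\tau_k$. The zeros are simple, so they depend continuously on $\lambda$. We will also use the following consequence of \eqref{adm}: the last passage from $|y|=\frac12$ to a zero $\tau$ takes time at most $C/\eps(\tau)=o(\tau)$.

Take $\lambda_1=-1$. For $\lambda>-1$, the function $y$ is nondecreasing as long as it is negative. By Lemma~\ref{lempark} it leaves $[-1,-\frac12]$, and by \eqref{adm} it reaches $0$. Since $y\equiv-1$ for $\lambda=-1$, we have (c). Properties (a) and (b) then hold on a sufficiently short interval $J_1$.

Suppose that $J_k$ has been constructed. Let $\mathcal O$ be the set of $\lambda\in J_k$ for which, after $\tau_k$, $|y|$ reaches $1$ before $y$ vanishes again. Let $\mathcal U$ be the set for which $y$ vanishes again before $|y|$ reaches $1$. These sets are disjoint and open. The function $\lambda\mapsto\psi(\tau_k)$ is continuous, and by (b) it is at least $\tau_k/C$. It therefore tends to infinity as $\lambda\to\lambda_k$. Hence $\Theta$ takes both values $\pm1$ arbitrarily close to $\lambda_k$. By Lemma~\ref{lemkick}, $\mathcal O$ and $\mathcal U$ are both nonempty.

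It follows that some component of $\mathcal U$ has an endpoint $\lambda_{k+1}\in J_k$. This point lies in neither set, so its solution satisfies $0<|y|<1$ for all $t>\tau_k$. By continuous dependence, $\tau_{k+1}\to\infty$ as $\lambda\to\lambda_{k+1}$ within the component. Meanwhile $\tau_k$ stays bounded, and by \eqref{adm} so does the next time at which $|y|=\frac12$. Thus (a)--(c) hold for $k+1$ on a sufficiently short interval $J_{k+1}$ in the component, ending at $\lambda_{k+1}$.

Finally, let $\lambda\in\bigcap_k\overline{J_k}=\bigcap_kJ_k$. Then $|y|<1$ for all $t$, and $z=\eps\zeta\to0$. By (b) and Lemma~\ref{lempark}, $y$ comes within $C\nu(\tau_k/2)^2$ of $(-1)^k$ before $\tau_k$. This completes the proof of Theorem~\ref{thm1}.\qed

\section{Proof of Theorem~\ref{thm2}}\label{sec4}
For $\alpha=2$ we have $\nu\equiv1$, and the exchanges of Section~\ref{sec3} can no longer compete with friction. We instead make the averaged potential weaker and weaker, so that $y$ follows its gradient flow. The frequencies now cross at two points of the plane. A solution that hits such a point swaps two actions, whereas a solution that misses it keeps them. Near misses produce all intermediate outcomes, and we use them to aim at the other point.

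\subsection{The limiting gradient flow}
Let $y_*=(1,0)$, and let $(r,\theta)$ be polar coordinates in the $y$-plane. For a smooth function $w>0$ on $\mathbb D$, define the $C^2$ functions
\begin{align*}
h(y):=w(y)|y-y_*|^3,\qquad U_\mu(y):=h(y)+\mu h(-y).
\end{align*}

\begin{lemma}\label{lemplane}
There are a polynomial $w$, with $w>0$ and $h\le\frac12$ on $\mathbb D$, and numbers $0<\mu_-<\mu_+<\frac13$, such that the following holds. For $\mu\in[\mu_-,\mu_+]$, the solution of
\begin{align*}
\frac{dy}{ds}=-\nabla U_\mu(y),\qquad y(0)=-y_*,
\end{align*}
goes from $\theta=-\pi$ to $\theta=0$ with $d\theta/ds>0$ and $\frac12<r<\frac32$. It arrives with $r<1$ if $\mu=\mu_-$, and with $r>1$ if $\mu=\mu_+$.
\end{lemma}
\begin{proof}
Let $h_0(\theta):=|2\sin\frac\theta2|^3e^{\sin\theta}$. On $[-\pi,0)$ we have $h_0'/h_0=\frac32\cot\frac\theta2+\cos\theta<0$. In particular, $h_0'<0$ near $\pi$. We can therefore choose $\mu_0\in(0,\frac13)$ so small that
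\begin{align*}
h_0'(\theta)+\mu_0h_0'(\theta+\pi)<0\qquad\text{for }\theta\in[-\pi,0].
\end{align*}
Let $g_0\ge0$ be a nonzero smooth function with compact support in $(-\pi,0)$. Define a $2\pi$-periodic function $g_1$ by $g_1(\theta)=\mu_0g_0(\theta)$ and $g_1(\theta+\pi)=-g_0(\theta)$ for $\theta\in[-\pi,0]$. Take a smooth $w>0$ such that, near the unit circle,
\begin{align*}
w=\exp\Big(\sin\theta+(r-1)\big(g_1(\theta)/h_0(\theta)-\tfrac32\big)\Big).
\end{align*}
On the unit circle we have $\partial_r\log|y-y_*|=\frac12$ for $y\ne y_*$, and so $h=h_0$ and $\partial_rh=g_1$. On its lower half, this gives
\begin{align*}
-\partial_\theta U_{\mu_0}>0,\qquad-\partial_rU_\mu=(\mu-\mu_0)g_0.
\end{align*}
Hence the lower half circle is an orbit for $\mu=\mu_0$. For $\mu$ near $\mu_0$, we use $\theta$ as the independent variable. Then $r-1$ solves a scalar linear equation whose forcing is a positive multiple of $(\mu-\mu_0)g_0$. At $\theta=0$ it therefore has the sign of $\mu-\mu_0$. We fix $\mu_-<\mu_0<\mu_+$ close to $\mu_0$.

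These properties persist when $w$ is replaced by a polynomial that is close to it in $C^2(\mathbb D)$. Multiplication of $w$ by a small constant only rescales $s$, and it gives $h\le\frac12$.
\end{proof}

From now on, $C$ denotes positive constants that depend only on $w$ and $\mu_\pm$. By Gronwall's inequality and compactness, there is a $\kappa>0$ with the following property.

\begin{enumerate}
\item[(P)] Let $\mu\in[\mu_-,\mu_+]$, and let $y(s)$ be a $C^1$ curve with $|y(0)+y_*|\le\kappa$ and $|dy/ds+\nabla U_\mu(y)|\le2\kappa$. Start its polar angle near $-\pi$. As long as $\theta\le\kappa$, we have
\begin{align*}
s\le C,\qquad\tfrac12\le r\le\tfrac32,\qquad d\theta/ds\ge1/C,\qquad|dy/ds|\le C.
\end{align*}
At $\theta=0$ we have $r\le1-1/C$ if $\mu=\mu_-$, and $r\ge1+1/C$ if $\mu=\mu_+$.
\end{enumerate}

\subsection{A normal form away from the crossings}
Define
\begin{align*}
(G_1,G_2):=w(y)|y-y_*|^2(y-y_*),\qquad B(y):=\begin{pmatrix}1+G_1&G_2\\G_2&1-G_1\end{pmatrix}^2,
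\end{align*}
and, for $z,\tilde z\in\R^2$,
\begin{align*}
f^\sharp(y,z,\tilde z):=\tfrac12\langle B(y)z,z\rangle+\tfrac12\langle B(-y)\tilde z,\tilde z\rangle.
\end{align*}
This polynomial is invariant under the symmetry $\mathcal S:(y,z,\tilde z)\mapsto(-y,\tilde z,z)$. On $\mathbb D$, the first block has
\begin{align*}
\omega_1=1+h,\qquad\omega_2=1-h,\qquad\gamma=\tfrac12\arg(y-y_*),
\end{align*}
so that $B\ge\frac14I$. For this block we put $Q:=I_1-I_2$, which is a continuous function of the state for $y\ne y_*$. Its contribution $F_1$ to $F$ satisfies
\begin{align}\label{small}
|F_1|\le C|y-y_*|^2|\zeta|^2.
\end{align}
We let $\widetilde Q$ be the corresponding difference of actions for the second block. Up to a function of the actions alone, the averaged potential is $Qh(y)+\widetilde Qh(-y)$.

\begin{lemma}\label{lemav}
Let $\frac32\le\alpha\le2$, $t_1\ge1$ and $0<\rho\le1$. Suppose that $H\le2$, $y\in\mathbb D$ and $|y-y_*|\ge\rho$ on $[t_1,t]$. Then
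\begin{align*}
|Q(t)-Q(t_1)|+\left|\frac1t\int_{t_1}^t\big(F_1-Q(t_1)\nabla h(y)\big)\,dt'\right|\le C\rho^{-5}t_1^{-1/2}.
\end{align*}
By symmetry, the analogous estimate holds for the second block if $|y+y_*|\ge\rho$.
\end{lemma}
\begin{proof}
Since $1/t\le\eps$, equation \eqref{blow} gives $|\dot y|\le C\eps$ and $|\ddot y|\le C\eps^2$. Hence $|\dot\gamma|\le C\eps/\rho$, $|\ddot\gamma|\le C\eps^2/\rho^2$ and $|\dot b|\le C\eps/\rho$. Furthermore, $\omega_1-\omega_2=2h\ge\rho^3/C$ and $|\nabla h|\le Ch/\rho$. For each oscillating term of \eqref{beq}, we thus have $|S|\le C\eps\rho^{-4}$ and $|\dot S|\le C\eps^2\rho^{-5}$. As $\int_{t_1}^\infty\eps^2dt\le2t_1^{-1/2}$, the bound on $Q$ follows from \eqref{nf}.

By \eqref{force}, the difference $F_1-Q\nabla h$ is the real part of a sum of terms $\dot\chi Se^{i\chi}$. In the term with $\chi=-\psi$, the denominator $\omega_1-\omega_2$ cancels. Therefore $|S|\le C/\rho$ and $|\dot S|\le C\eps/\rho^2$ for all of these terms. By \eqref{nf}, their integral over $[t_1,t]$ is at most $C\rho^{-2}t^{1/2}$. Together with the bound on $Q$, this proves the lemma.
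\end{proof}

\subsection{The choice of the initial condition}
We use three more constants, chosen in this order. First $\eta_0>0$ is small. Then $\alpha_0\in[1.99,2)$ is so close to $2$ that $2-\alpha_0$ is small compared with $\eta_0$. Finally, $x_0>0$ is small. Fix $\alpha\in[\alpha_0,2]$, and put
\begin{align*}
\mu_*:=\mu_-/2,\qquad x_k:=\mu_*^kx_0,\qquad\rho_k:=x_k^4.
\end{align*}
All solutions below start with $H\le1$ at a time $t_0\ge1$ and stay in $\mathbb D$ during the times considered. Hence $H\le2$, by Lemma~\ref{lemH}.

We say that a solution is \emph{launched at level $k$} at time $t_1$, with ratio $\mu\in[\mu_-,\mu_+]$, if the following hold at that time:
\begin{enumerate}
\item[(L1)] $\theta=-\pi+\rho_k$ and $|y+y_*|\le\kappa$;
\item[(L2)] $Q\ge x_k$ and $\widetilde Q=\mu Q$;
\item[(L3)] $t_1\ge x_k^{-50}$ and $Qt_1^{2-\alpha}\le\eta_0$;
\item[(L4)] $|t_1^{\alpha-1}\dot y/Q+\nabla U_\mu(y)|\le\kappa$.
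\end{enumerate}
A \emph{family of level $k$} is a continuous family of such solutions, parametrized by $\lambda$ in a compact interval $J$, such that $t_1$ is continuous and $\mu$ takes the two values $\mu_\pm$ at the endpoints of $J$.

\begin{lemma}\label{lemleg}
Given a family of level $k$, there is a compact interval $J'\subset J$ whose solutions are mapped by $\mathcal S$ to a family of level $k+1$, launched at times $t_2>t_1$. On $[t_1,t_2]$ we have $\frac12\le r\le\frac32$, and $\theta$ increases from $-\pi+\rho_k$ to $\rho_{k+1}$.
\end{lemma}
\begin{proof}
Write $x=x_k$, $\rho=\rho_{k+1}$ and $Q_1=Q(t_1)$. By (L3), $\rho^{-5}t_1^{-1/2}\le Cx^5$. We divide the proof into three steps.

\emph{Step 1: The solutions follow the gradient flow.} Define
\begin{align*}
\eta:=Q_1t^{2-\alpha},\qquad s:=\int_{t_1}^t\frac{\eta}{t'}\,dt',\qquad R:=\frac{dy}{ds}+\nabla U_\mu(y)=\frac{t^{\alpha-1}\dot y}{Q_1}+\nabla U_\mu(y).
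\end{align*}
Consider the maximal interval, starting at $t_1$, on which $|R|\le2\kappa$ and $\theta\le\rho$. Property (P) applies there. Since $d\eta/ds=2-\alpha$, we have $\eta\le\eta_0+C(2-\alpha)\le2\eta_0$.

On this interval $|y+y_*|\ge\rho$, so Lemma~\ref{lemav} applies to the second block. In particular,
\begin{align}\label{Qt}
\widetilde Q=\mu Q_1+O(x^5).
\end{align}
The lemma also applies to the first block, up to the first time at which $|y-y_*|=\rho$, if there is one. At that time $\theta\ge-2\rho$. Since $|dy/d\theta|\le C$, we have $|y-y_*|\le C\rho$ from then on, and so $|F_1|+|\nabla h|\le C\rho^2$ by \eqref{small}. In all cases,
\begin{align*}
\int_{t_1}^tF\,dt'=Q_1\int_{t_1}^t\nabla U_\mu(y)\,dt'+O(tx^5).
\end{align*}
We insert this into \eqref{mom}, divide by $Q_1\ge x$ and integrate by parts. Since $t\dot y=\eta\,dy/ds$, the result is
\begin{align*}
tR(t)=t_1R(t_1)+\int_{t_1}^t\eta\,\nabla^2U_\mu(y)\frac{dy}{ds}\,dt'+O(tx^4).
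\end{align*}
Hence $|R(t)|\le\kappa t_1/t+C\eta_0+Cx^4$, which stays below $2\kappa$. The interval therefore ends at a finite time $t_2$ with $\theta=\rho$, and $t_2$ is continuous in $\lambda$. At that time $s\ge1/C$, so $\log(t_2/t_1)\ge1/(C\eta_0)$. For small $\eta_0$ and $x_0$, we conclude that
\begin{align}\label{end}
t_2\ge\mu_*^{-50}t_1,\qquad|R(t_2)|\le\tfrac12\mu_*\kappa.
\end{align}

\emph{Step 2: A hit and a near miss.} Let $d(\lambda)$ be the minimum of $|y-y_*|$ on $[t_1,t_2]$. By (P), the values of $r-1$ at $\theta=0$ have opposite signs at the two endpoints of $J$, and $d>\rho$ at these endpoints. We can thus find $\lambda_0,\lambda_1\in J$ such that $d(\lambda_0)=0$, $d(\lambda_1)=\rho$, and $d\le\rho$ between them. For $\lambda_1$, Lemma~\ref{lemav} gives
\begin{align}\label{miss}
Q(t_2)=Q_1+O(x^5).
\end{align}

For $\lambda_0$, the same lemma gives $Q=Q_1+O(x^5)$ up to $\theta=-\rho$. The remaining piece of the curve passes through $y_*$ and has length at most $C\rho$. Along it, $|\ddot y|\le C\eps^2$ and $|\dot y|\ge Q_1t^{1-\alpha}/C\ge x\eps/C$. Its curvature is therefore at most $Cx^{-2}$. If $l$ is the arclength measured from $y_*$, then
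\begin{align*}
|y-y_*|\ge\tfrac12|l|,\qquad\Big|(y-y_*)\wedge\frac{dy}{dl}\Big|\le Cx^{-2}l^2.
\end{align*}
Hence $|d\gamma/dl|\le Cx^{-2}$ for $l\ne0$. By \eqref{beq}, the actions of the first block change by at most $C(\rho x^{-2}+1/t_1)\le Cx^2$ on each side of $l=0$. At $l=0$, the direction of $y-y_*$ is reversed, so $\gamma$ jumps by $\pi/2$ while $\omega_1=\omega_2$. This interchanges $I_1$ and $I_2$. Thus, for $\lambda_0$,
\begin{align}\label{hit}
Q(t_2)=-Q_1+O(x^2).
\end{align}

\emph{Step 3: The next launch.} Put $Q_2:=\widetilde Q(t_2)$ and $\mu':=Q(t_2)/Q_2$. By \eqref{Qt}, we have $\mu_*Q_1\le Q_2\le\frac12Q_1$. The function $\mu'$ is continuous in $\lambda$, because $y(t_2)\ne y_*$. By \eqref{miss} and \eqref{hit}, it is greater than $1$ at $\lambda_1$ and negative at $\lambda_0$. Between these points there is therefore an interval $J'$ on which $\mu'\in[\mu_-,\mu_+]$, with the two values $\mu_\pm$ attained at the endpoints.

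Let $\lambda\in J'$ and apply $\mathcal S$, which interchanges $Q$ and $\widetilde Q$. Since $d\le\rho$, we have $|y(t_2)-y_*|\le C\rho$, which gives (L1). Condition (L2) holds with ratio $\mu'$, because $Q_2\ge\mu_*x=x_{k+1}$. Condition (L3) follows from \eqref{end} and $Q_2t_2^{2-\alpha}\le\frac12\eta(t_2)\le\eta_0$. Finally, let $R'$ be the vector in (L4) for the transformed solution. In the original coordinates at time $t_2$,
\begin{align*}
-Q_2R'=Q_1R+(Q_2-\mu Q_1)\nabla_y[h(-y)]+(\mu'Q_2-Q_1)\nabla h(y).
\end{align*}
By \eqref{Qt} and \eqref{end}, $|R'|\le\frac12\kappa+Cx^4+C\rho^2\le\kappa$.
\end{proof}

It remains to find a family of level $0$. Take $t_0=x_0^{-50}$ and $\lambda=\mu\in[\mu_-,\mu_+]$. At time $t_0$, prescribe
\begin{align*}
r=1,\qquad\theta=-\pi+\rho_0,\qquad\dot y=-x_0t_0^{1-\alpha}\nabla U_\mu(y).
\end{align*}
Let the amplitudes $(a_1,a_2)$ be $(\sqrt{x_0},0)$ in the first block and $(\sqrt{\mu x_0},0)$ in the second. Since $\alpha\ge1.99$, we have $x_0t_0^{2-\alpha}\le\sqrt{x_0}$. Thus (L1)--(L4) and $H\le1$ hold for small $x_0$.

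Repeated use of Lemma~\ref{lemleg} now gives nested compact intervals of parameters. For a parameter in their intersection, the launch times tend to infinity by (L3). The solution satisfies $\frac12\le r\le\frac32$ for all $t\ge t_0$, and it makes half a turn around the origin between consecutive launches. Since $H\le2$, the components $z$ and $\tilde z$ tend to zero. This completes the proof of Theorem~\ref{thm2}.\qed

\section{Discussion}\label{sec5}
We have shown that the convergence theorem of \cite{Loj,HJ98} does not extend to the damping $\alpha/t$ for any $\alpha\le2$. The blowup explains this number. A free particle with this damping has speed proportional to $t^{-\alpha}$, which is integrable for $\alpha>1$. A transverse oscillation, however, retains energy of order $t^{-\alpha}$. If this energy can be passed on to the slow variable, then speeds of order $t^{-\alpha/2}$ become available, and these are integrable only for $\alpha>2$. In the Kepler problem of \cite{Kri} there is a single oscillation, and its action settles down. With crossing frequencies, the actions can be redistributed again and again.

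For $\alpha=2$, equation \eqref{main} is the radial form of the system $\Delta u+\nabla f(u)=0$ in $\R^3$. Theorem~\ref{thm2} therefore also gives a polynomial potential and a bounded radial solution outside a ball that has no limit at infinity.

Our solutions are selected by infinitely many conditions, and we do not know whether nonconvergent solutions can have positive measure for $\alpha>1$. We also do not know whether an analytic example with $\alpha>1$ exists in $\R^2$, or whether a solution with $\alpha=2$ that starts from rest at $t=0$ can fail to converge.

\begin{thebibliography}{99}
\bibitem{ALP} C.~D. Alecsa, S.~C. L\'aszl\'o and T. Pin\c ta. An extension of the second order dynamical system that models Nesterov's convex gradient method. arXiv:1908.02574, 2019.
\bibitem{AKN} V.~I. Arnold, V.~V. Kozlov and A.~I. Neishtadt. \emph{Mathematical Aspects of Classical and Celestial Mechanics}. Third edition, Springer, 2006.
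\bibitem{ACPR} H. Attouch, Z. Chbani, J. Peypouquet and P. Redont. Fast convergence of inertial dynamics and algorithms with asymptotic vanishing viscosity. \emph{Math. Program.}, 168:123--175, 2018.
\bibitem{BBJ} P. B\'egout, J. Bolte and M.~A. Jendoubi. On damped second-order gradient systems. \emph{J. Differential Equations}, 259:3115--3143, 2015.
\bibitem{BF} M. Born and V. Fock. Beweis des Adiabatensatzes. \emph{Z. Phys.}, 51:165--180, 1928.
\bibitem{Bor} F. Bornemann. \emph{Homogenization in Time of Singularly Perturbed Mechanical Systems}. Lecture Notes in Math. 1687, Springer, 1998.
\bibitem{BCL} R.~I. Bo\c t, E.~R. Csetnek and S.~C. L\'aszl\'o. A second-order dynamical approach with variable damping to nonconvex smooth minimization. \emph{Appl. Anal.}, 99:361--378, 2020.
\bibitem{CEG} A. Cabot, H. Engler and S. Gadat. On the long time behavior of second order differential equations with asymptotically small dissipation. \emph{Trans. Amer. Math. Soc.}, 361:5983--6017, 2009.
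\bibitem{Hag} G.~A. Hagedorn. Adiabatic expansions near eigenvalue crossings. \emph{Ann. Physics}, 196:278--295, 1989.
\bibitem{HJ98} A. Haraux and M.~A. Jendoubi. Convergence of solutions of second-order gradient-like systems with analytic nonlinearities. \emph{J. Differential Equations}, 144:313--320, 1998.
\bibitem{HJ13} A. Haraux and M.~A. Jendoubi. Asymptotics for a second order differential equation with a linear, slowly time-decaying damping term. \emph{Evol. Equ. Control Theory}, 2:461--470, 2013.
\bibitem{JR} U. Jang and E.~K. Ryu. Point convergence of Nesterov's accelerated gradient method: An AI-assisted proof. arXiv:2510.23513, 2025.
\bibitem{Kri} K.~U. Kristiansen. Revisiting the Kepler problem with linear drag using the blowup method and normal form theory. arXiv:2303.00283, 2023.
\bibitem{Las} S.~C. L\'aszl\'o. Convergence rates for an inertial algorithm of gradient type associated to a smooth nonconvex minimization. arXiv:1811.09616, 2018.
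\bibitem{Loj} S. \L ojasiewicz. Sur les trajectoires du gradient d'une fonction analytique. In \emph{Seminari di Geometria 1982--1983}, pages 115--117. Univ. Bologna, 1984.
\bibitem{May} R. May. Asymptotic for a second-order evolution equation with convex potential and vanishing damping term. \emph{Turkish J. Math.}, 41:681--685, 2017.
\bibitem{RU} H. Rubin and P. Ungar. Motion under a strong constraining force. \emph{Comm. Pure Appl. Math.}, 10:65--87, 1957.
\bibitem{Ryu} E.~K. Ryu. Nesterov flow may travel infinitely long to converge to a minimizer. arXiv:2604.06651, 2026.
\bibitem{Sharp} \emph{The sharp damping threshold for point convergence of Nesterov flow}. Preprint, arXiv:2612.10225, 2026.
\bibitem{Sit} K. Sitnikov. The existence of oscillatory motions in the three-body problem. \emph{Dokl. Akad. Nauk SSSR}, 133:303--306, 1960.
\bibitem{SBC} W. Su, S. Boyd and E.~J. Cand\`es. A differential equation for modeling Nesterov's accelerated gradient method: Theory and insights. \emph{J. Mach. Learn. Res.}, 17(153):1--43, 2016.
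\bibitem{Tak} F. Takens. Motion under the influence of a strong constraining force. In \emph{Global Theory of Dynamical Systems}, Lecture Notes in Math. 819, pages 425--445. Springer, 1980.
\end{thebibliography}
\end{document}
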